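# The exact circuit complexity trichotomy for regular languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göller and Manuel proved that the unbounded fan-in circuit complexity of a regular language is constant, linear, or between $\log n$ and $\log n\log\log n$. In the middle case their best constant-depth circuits have size $O(\log^2 n)$. We prove that every regular language of sublinear circuit complexity has constant-depth circuits of size $O(\log n)$. This is optimal, and it answers their questions on the logarithmic gap and on the size–depth trade-off. We also show that on each residue class of lengths, for a suitable modulus, the complexity is $\Theta(1)$, $\Theta(\log n)$ or $\Theta(n)$.

## 1. Introduction

We use the circuit model of [GM1, GM2]. A circuit for words in $\Sigma^n$ has an input gate for each position $p$ and each $\Gamma\subseteq\Sigma$. This gate is true if the letter at $p$ lies in $\Gamma$. All other gates are AND and OR gates of unbounded fan-in. The *size* is the number of non-input gates, and circuit families are non-uniform. For $L\subseteq\Sigma^+$, let $c_L(n)$ be the least size of a circuit for $L\cap\Sigma^n$.

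### Previous results

Göller and Manuel [GM1] characterised the regular languages with $c_L=O(1)$. Using threshold circuits [F], they also obtained size $O(\log n)$ for a subclass in which the order of the rare letters is irrelevant. In [GM2, Theorem 1.1] they proved that every regular language satisfies exactly one of the following:

- $c_L(n)=O(1)$;
- $c_L(n)=O(\log n\log\log n)$, and $c_L(n)=\Omega(\log n)$ for infinitely many $n$;
- $c_L(n)=O(n)$, and $c_L(n)=\Omega(n)$ for infinitely many $n$.

To our knowledge, their two constructions for the middle class are the best previously known.

| | Size | Depth |
|---|---|---|
| [GM2] | $O(\log^2 n)$ | $O(1)$ |
| [GM2] | $O(\log n\log\log n)$ | $O((\log\log n)^2)$ |
| This paper | $O(\log n)$ | $O(1)$ |

They ask whether size $O(\log n)$ is always possible and, as a stronger question, whether it is possible in constant depth.

### New results

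**Theorem 1.** *Every regular language $L$ with $c_L(n)=o(n)$ has circuits of size $O(\log n)$ and depth $O(1)$.*

This removes the gap in the trichotomy. We also replace the "infinitely often" lower bounds by bounds that hold at all large lengths in a residue class.

**Theorem 2.** *For every regular language $L$ there is an $s\ge1$ such that, on each residue class modulo $s$, exactly one of the following holds:*
$$c_L(n)=\Theta(1),\qquad c_L(n)=\Theta(\log n),\qquad c_L(n)=\Theta(n).$$
*The upper and lower bounds hold for all sufficiently large $n$ in the class. In the first two cases the upper bound is attained in constant depth.*

Residue classes are unavoidable, since a language can be empty at odd lengths and hard at even lengths. All constants, including the depth, may depend on $L$.

Theorem 1 rests on two results that do not involve automata. Let $P_1,\dots,P_h\subseteq\{0,\dots,n-1\}$ have union $\{p_1<\dots<p_\tau\}$. Their *order type* is the $\tau\times h$ Boolean matrix recording whether $p_i\in P_j$.

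**Theorem 3.** *Fix $t$ and $h$. There is a constant-depth circuit with $O(\log n)$ gates that computes the order type of $P_1,\dots,P_h$ from their $hn$ indicator bits, provided their union has at most $t$ elements.*

A *test* is a set $A\subseteq\{0,1\}^m$. Its *outcome* on $P\subseteq\{0,1\}^m$ is the bit saying whether $A\cap P\ne\emptyset$.

**Theorem 4.** *Fix $t\ge2$. There are $O(m)$ tests and a constant-depth circuit of size $m^{O(1)}$ that recovers every nonempty $P\subseteq\{0,1\}^m$ with $|P|\le t$ from the outcomes. The circuit outputs $2^{t-1}$ strings with validity flags. The valid strings are the members of $P$, each appearing once.*

Group testing with $O(m)$ tests and polynomial-time decoding is known [INR, CN]. What we need from Theorem 4 is the constant depth.

### Method and credit

By the structure theorem of [GM2], the main task is to find the order of boundedly many rare positions. The circuits of [GM2] compute all the bits of these positions, a problem called $\mathrm{Occ}_t$ there. We bypass that problem and do not determine its complexity.

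Like [GM2], we encode positions by a code of large distance. We use a tensor code, and compare two positions by decoding only a few of its lines. Theorem 4 decodes a line. A look-up circuit based on superimposed codes [KS] fetches many lines at once.

For Theorem 4 we propagate labels along a graph, as in expander-based list recovery [GI]. We need short walks along which several codewords are all nonzero. Here we adapt an idea of Li [L], who builds on [DLZ]: different codes vary in different directions of a coset complex, and their rate comes from lifted Reed–Solomon codes [GKS] on bounded blocks. Li treats products of two codes; see [GJ] for a related construction. We need arbitrarily many factors, and obtain them from higher-rank groups of Kaufman–Oppenheim type [KO]. Expansion is proved by the method of angles between subgroups [DJ, EJ, O].

Apart from textbook facts, only Facts A and B below are used without proof.

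## 2. Preliminaries

Write $[m]=\{1,\dots,m\}$. We use constants and NOT gates freely. Constants are input gates, with $\Gamma=\emptyset$ or $\Gamma=\Sigma$. Input gates are closed under complement, so De Morgan's laws remove all NOT gates while at most doubling the size.

An index in $[M]$ is represented *one-hot*, by $M$ bits of which exactly one is true. The following operations take constant depth:

- computing any function of $O(1)$ bits, with $O(1)$ gates;
- finding the first true bit among $M$ bits, with $O(M)$ gates;
- reading one of $M$ bits at a one-hot index, with $O(M)$ gates.

Fix $k\ge1$. The *middle* $z$ of a word of length $n>2k$ is obtained by deleting its first $k$ and last $k$ letters. Number the positions of $z$ from $0$. For $a\in\Sigma$ and $i\in\mathbb Z_k$ put
$$P_{a,i}=\{p: z_p=a,\ p\equiv i \pmod k\}.$$
A position is *rare* if it lies in a set $P_{a,i}$ of size less than $k$. It is *special* if it is rare or is the first or last position of $z$. Two words of the same length $n>2k$ are *$\simeq_k$-equivalent* if:

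1. they have the same first $k$ and last $k$ letters;
2. they have the same values $\min(k,|P_{a,i}|)$;
3. there is an order-preserving bijection between their special positions that preserves the letters at rare positions, and preserves $\min(k,p'-p)$ and $(p'-p)\bmod k$ for all special $p<p'$.

**Fact A** ([GM2], Sublinear-Size Characterization, (3)⇒(5)). *If $L$ is regular and $c_L(n)=o(n)$, then for some $k$, membership in $L$ is invariant under $\simeq_k$.*

Let $\mu$ be a morphism from $\Sigma^+$ to a finite semigroup. There is an $s\ge1$ with $\mu(\Sigma^s)=\mu(\Sigma^{2s})$. Then $\mu(\Sigma^{js})=\mu(\Sigma^s)$ for all $j\ge1$. This set does not depend on the choice of $s$, and is called the *stable semigroup* of $\mu$.

**Fact B** ([GM1]; restated as [GM2, Theorem 1.2], (3)⇒(1)). *Let $L$ be regular. Suppose that the stable semigroup of its syntactic morphism satisfies*
$$epxqf=epxxqf\qquad\text{and}\qquad epxyqf=epyxqf$$
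*for all elements $p,q,x,y$ and all idempotents $e,f$. Then $c_L=O(1)$.*

## 3. An encoding with short safe walks

**Proposition 5.** *Fix $t\ge2$. There are a finite alphabet $\mathcal A\supseteq\{0,1\}$ and a constant $\gamma>0$ such that for every $m\ge2$ there exist*

- *a bounded-degree graph, with loops, on a vertex set $G\supseteq[m]$ of size $O(m)$,*
- *a positive integer $\Lambda=O(\log m)$, and*
- *a map $x\mapsto\hat x$ from $\{0,1\}^m$ to $\mathcal A^G$ with $\hat x(u)=x_u$ for all $u\in[m]$,*

*with the following property. Let $P\subseteq\{0,1\}^m$ have at most $t$ elements, and let $u\in[m]$. Call a vertex $g$ **$u$-safe** if*
$$\hat x(g)=\hat y(g)\ \Longrightarrow\ x_u=y_u\qquad\text{for all }x,y\in P.$$
*Then at least $\gamma|G|$ vertices are endpoints of walks of length $\Lambda$ that start at $u$ and visit only $u$-safe vertices.*

Throughout this section, $r=t^2$ and $d=2r$.

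### 3.1 The local code

The following lemma is due to [GKS]. We include its short proof.

**Lemma 6.** *There is a $\delta\in(0,1)$, depending only on $d$, such that the following holds for all sufficiently large powers $q$ of $2$. Let $W$ be an $\mathbb F_q$-vector space of dimension at most $d$. Consider the functions $\phi:W\to\mathbb F_q$ such that, for all $w,w'\in W$, the map $\alpha\mapsto\phi(w+\alpha w')$ is a polynomial of degree at most $(1-\delta)q$. They form a space of dimension at least $\frac34|W|$.*

*Proof.* Choose $b$ with $2^{b-1}\ge d$, and then $J$ with $(1-2^{-db})^J\le\frac14$. Put $\delta=2^{-Jb}$, and let $q=2^e$ with $e\ge Jb$.

Choose coordinates $y_i$ on $W$. The $|W|$ monomials $\prod_i y_i^{a_i}$ with $0\le a_i<q$ are linearly independent functions. Split the top $Jb$ of the $e$ binary digit positions into $J$ windows of length $b$. For at least three quarters of the monomials, there is a window $[p,p+b)$ in which all digits of all the $a_i$ vanish. We show that each such monomial has the required property.

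In characteristic $2$, the power $(\mu+\alpha\nu)^a$ is the product of the terms $\mu^{2^l}+\alpha^{2^l}\nu^{2^l}$ over the nonzero digit positions $l$ of $a$. So the restriction of the monomial to a line is a linear combination of powers $\alpha^\sigma$. Here $\sigma$ is a sum of at most $d$ integers in $[0,q)$ whose digits vanish in the window. Hence $\sigma<dq$, and $\sigma\bmod 2^{p+b}$ is at most $d(2^p-1)$.

Write $\sigma=\sigma_0+q\sigma_1$ with $0\le\sigma_0<q$ and $0\le\sigma_1<d$. Then $\alpha^\sigma=\alpha^{\sigma_0+\sigma_1}$ on $\mathbb F_q$. Since $2^{p+b}$ divides $q$,
$$\sigma_0+\sigma_1\le q-2^{p+b}+d(2^p-1)+d\le q-2^{p+b-1}\le(1-\delta)q.\qquad\square$$

Fix this $\delta$ and put $\gamma=\delta^d/2$. Fix a power $q$ of $2$ large enough that Lemma 6 applies and that $\lambda=q^{-1/2}$ satisfies
$$32d^2\lambda\le\gamma/2.\tag{1}$$

### 3.2 The graph

Let $E_{ab}$ denote the $d\times d$ matrix units, with indices in $[d]$ read cyclically. For $\ell\ge3$, work over $\mathbb F_q[X]/(X^\ell)$ and put
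$$u_i(\alpha)=I+\alpha XE_{i,i+1},\qquad U_i=\{u_i(\alpha):\alpha\in\mathbb F_q\},\qquad G_\ell=\langle U_1,\dots,U_d\rangle .$$
Each $U_i$ is a group of order $q$. Reduction modulo $X^\ell$ shows that $|G_{\ell+1}|\le q^{d^2}|G_\ell|$.

The orders $|G_\ell|$ are unbounded. Indeed, over $\mathbb F_q[X]$ the matrix $u_1(1)\cdots u_d(1)$ has trace $d+X^d$. This trace is not algebraic over $\mathbb F_q$, so the matrix has infinite order. Any finitely many of its powers remain distinct modulo $X^\ell$ for large $\ell$.

Consequently, for every $M$ there is an $\ell$ with $M\le|G_\ell|=O(M)$.

Write $G=G_\ell$, and join each $g\in G$ to every $gu_i(\alpha)$. This graph has degree at most $dq$ and a loop at each vertex.

Give $\mathbb R^G$ the Euclidean norm, and let $G$ act on it by right translation. Define
$$(\Pi_if)(g)=\frac1q\sum_{\alpha\in\mathbb F_q} f(gu_i(\alpha)),\qquad T=\Pi_1\Pi_2\cdots\Pi_d .$$
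Thus $\Pi_i$ is the orthogonal projection onto the $U_i$-invariant functions. Let $\bar f$ be the constant function equal to the mean of $f$.

**Lemma 7.** *For all $f\in\mathbb R^G$, we have $\|Tf-\bar f\|\le32d^2\lambda\|f\|$.*

*Proof.* Let $\Pi_{ij}$ be the orthogonal projection onto the functions invariant under both $U_i$ and $U_j$. We first show that
$$\|\Pi_i\Pi_j-\Pi_{ij}\|\le\lambda.\tag{2}$$
If $j\ne i\pm1$, then $U_i$ and $U_j$ commute and the left side is zero. By taking adjoints, it remains to treat $j=i+1$.

The matrices $z(\xi)=I+\xi X^2E_{i,i+2}$ commute with $U_i$ and $U_j$. They satisfy
$$u_j(\beta)u_i(\alpha)=u_i(\alpha)u_j(\beta)z(\alpha\beta),$$
so they lie in $\langle U_i,U_j\rangle$. Decompose $\mathbb R^G$ into their joint eigenspaces $V_\chi$, where $\chi$ ranges over the additive characters $\mathbb F_q\to\{\pm1\}$. These spaces are mutually orthogonal and are preserved by $U_i$ and $U_j$.

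If $\chi$ is trivial, the two groups commute on $V_\chi$, so $\Pi_i\Pi_j=\Pi_{ij}$ there. Otherwise $\Pi_{ij}$ vanishes on $V_\chi$. In that case let $f\in V_\chi$ be $U_j$-invariant. Its translate by $u_i(\alpha)$ is an eigenvector of $U_j$ with character $\beta\mapsto\chi(\alpha\beta)$. These $q$ characters are distinct, so the $q$ translates are orthogonal. Their average $\Pi_if$ therefore has norm $\lambda\|f\|$. This proves (2).

Now let $f$ be arbitrary. Put $\Delta(f)=\max_i\|f-\Pi_if\|$ and $f'=f-\Pi_{ij}f$. By (2),
$$(1-\lambda)\|f'\|\le\|f'-\Pi_i\Pi_jf'\|=\|f-\Pi_i\Pi_jf\|\le2\Delta(f).$$
Hence $\|f'\|\le4\Delta(f)$, and
$$\|(\Pi_j\Pi_i-\Pi_i\Pi_j)f\|\le2\lambda\|f'\|\le8\lambda\Delta(f).$$
Since $(I-\Pi_i)\Pi_j=\Pi_j(I-\Pi_i)+(\Pi_j\Pi_i-\Pi_i\Pi_j)$, we obtain
$$\|(I-\Pi_i)\Pi_jf\|\le\|(I-\Pi_i)f\|+8\lambda\Delta(f).\tag{3}$$

Apply the $d$ factors of $T$ to $f$ one at a time. By (3) and (1), each intermediate function has $\Delta$-value at most $(1+8\lambda)^d\Delta(f)\le2\Delta(f)$. Its distance from the range of $\Pi_i$ is zero just after $\Pi_i$ is applied. By (3), this distance grows by at most $16\lambda\Delta(f)$ at each later step. Thus
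$$\Delta(Tf)\le16d\lambda\,\Delta(f),\qquad\text{where }16d\lambda\le\tfrac12 .$$

Telescoping gives $\|f-Tf\|\le d\,\Delta(f)$. So $T^af$ converges, as $a\to\infty$, to a function invariant under every $U_i$. The limit is constant, and it equals $\bar f$ because $T$ preserves the mean. Finally,
$$\|Tf-\bar f\|\le\sum_{a\ge1}d\,(16d\lambda)^a\Delta(f)\le32d^2\lambda\|f\|.\qquad\square$$

Call $S\subseteq G$ *thick* if $|gU_i\cap S|\ge\delta q$ for all $g\in S$ and all $i$. Put $\Lambda=d\lceil\log_2|G|\rceil$.

**Lemma 8.** *From any vertex of a thick set $S$, at least $\gamma|G|$ vertices can be reached by walks of length $\Lambda$ inside $S$.*

*Proof.* Let $A\subseteq S$, and let $B\supseteq A$ be the set reached from $A$ by walks of length $d$ inside $S$. Start at a vertex of $A$ and multiply on the right by uniformly random elements of $U_1,\dots,U_d$ in turn. This walk stays in $S$ with probability at least $\delta^d=2\gamma$. Hence $T1_B\ge2\gamma$ on $A$.

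If $|B|<\gamma|G|$, then Lemma 7 and (1) give
$$\gamma^2|A|\le\|T1_B-\overline{1_B}\|^2\le(\gamma/2)^2|B|,$$
so $|B|\ge4|A|$. The reachable set therefore grows by a factor of at least $4$ every $d$ steps until its size is at least $\gamma|G|$. It never shrinks, because of the loops. $\square$

### 3.3 The codes

For $j\in[r]$, let $C_j$ be the space of functions $c:G\to\mathbb F_q$ such that, for every $g\in G$, the map $\alpha\mapsto c(gu_i(\alpha))$ is

- a polynomial of degree at most $(1-\delta)q$ if $i\in\{2j-1,2j\}$;
- constant for every other $i$.

Each $C_j$ is invariant under left translation.

**Lemma 9.** *We have $\dim C_j\ge\rho|G|$, where $\rho=1/(2q^{d^2})$.*

*Proof.* By cyclic symmetry of the indices, we may take $j=r$. Let $H=\langle U_1,\dots,U_{d-2}\rangle$. Every element of $H$ has the form
$$I+\sum_{1\le a<b\le d-1}h_{ab}X^{b-a}E_{ab},\qquad h_{ab}\in\mathbb F_q .$$
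In particular $|H|\le q^{d^2}$. The functions that are constant on the cosets $gH$ form a space of dimension $|G|/|H|$, and they satisfy the conditions for $i\le d-2$. We count the linear constraints needed to enforce the two remaining conditions.

Fix $i\in\{d-1,d\}$. Let $W$ be the $\mathbb F_q$-span of the matrices $h(XE_{i,i+1})h^{-1}$ with $h\in H$. The form of $H$ gives
$$W\subseteq\operatorname{span}\{X^{d-a}E_{ad}:a<d\}\ \text{ if }i=d-1,\qquad W\subseteq\operatorname{span}\{X^{b}E_{db}:b<d\}\ \text{ if }i=d.$$
In both cases $\dim W<d$, and the product of any two elements of $W$ is zero. So $I+W$ is the subgroup of $G$ generated by the $H$-conjugates of $U_i$. It is normalised by $H$ and meets $H$ trivially. Hence $K=(I+W)H$ is a subgroup of order $|W||H|$.

Choose a representative $g_0$ for each left coset of $K$. Given a function $c$ that is constant on the cosets $gH$, put $\phi(w)=c(g_0(I+w))$. For $g=g_0(I+w)h$ we have
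$$gu_i(\alpha)=g_0(I+w+\alpha w')h,\qquad\text{where }w'=h(XE_{i,i+1})h^{-1}\in W.$$
Thus $c(gu_i(\alpha))=\phi(w+\alpha w')$. By Lemma 6, at most $|W|/4$ linear constraints enforce the condition for $i$ on all of $g_0K$.

Summing over the $|G|/(|W||H|)$ cosets and the two values of $i$, we impose at most $|G|/(2|H|)$ constraints. The remaining dimension is at least $|G|/(2|H|)\ge\rho|G|$. $\square$

### 3.4 Proof of Proposition 5

Choose $G$ with $m\le\rho^r|G|$ and $|G|=O(m)$. For each $j$ there is a set $I_j\subseteq G$ of size $\dim C_j$ such that the restriction map $C_j\to\mathbb F_q^{I_j}$ is onto. Every left translate of $I_j$ has the same property. Independent uniformly random left translates of $I_1,\dots,I_r$ have expected intersection size at least $\rho^r|G|$. So there are $m$ vertices on which each $C_j$ takes arbitrary prescribed values. Identify these vertices with $[m]$.

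For $x\in\{0,1\}^m$, choose $c_j^x\in C_j$ extending $x$, and put
$$\hat x(g)=(c_1^x(g),\dots,c_r^x(g))\in\mathcal A:=\mathbb F_q^r .$$
We identify a bit $b$ with $(b,\dots,b)$, so that $\hat x(u)=x_u$ for $u\in[m]$.

Given $P$ and $u$, list the pairs of members of $P$ that differ at $u$ as $(x^j,y^j)$, for $1\le j\le r'$. Here $r'\le t^2=r$. Let $S$ be the set of vertices at which all the functions
$$c_j^{x^j}-c_j^{y^j}\in C_j\qquad(1\le j\le r')$$
are nonzero. Then $u\in S$, and every vertex of $S$ is $u$-safe.

Let $g\in S$ and $i\in[d]$. On $gU_i$, all these functions are nonzero constants, except possibly the one with $j=\lceil i/2\rceil$. That one is a nonzero polynomial of degree at most $(1-\delta)q$, so it is nonzero at $\delta q$ or more points. Hence $S$ is thick, and Lemma 8 completes the proof. $\square$

## 4. Group testing in constant depth: proof of Theorem 4

Take the graph and the encoding from Proposition 5. There is a family $\mathcal F\subseteq G^t$ of size $O(m)$ that meets every product $A_1\times\dots\times A_t$ with all $|A_i|\ge\gamma|G|$. Indeed, there are at most $2^{t|G|}$ such products, and $M$ independent random tuples miss a given one with probability at most $(1-\gamma^t)^M$.

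**The tests.** The *view* of a tuple of vertices is
$$V(g_1,\dots,g_a)=\{(\hat x(g_1),\dots,\hat x(g_a)):x\in P\}.$$
Whether a given tuple of symbols belongs to this view is the outcome of one test. We include all these tests for every edge of the graph and for every tuple in $\mathcal F$. This gives $O(m)$ tests.

**Projections.** Let $\mathbf u\in[m]^t$ and $\mathbf b\in\{0,1\}^t$. Say that $\mathbf b$ *occurs at* $\mathbf u$ if some $x\in P$ has $x_{u_i}=b_i$ for all $i$.

A *spider* for $\mathbf u$ consists of $t$ walks $u_i=g_{i,0},g_{i,1},\dots,g_{i,\Lambda}$ whose tuple of endpoints lies in $\mathcal F$. A *$\mathbf b$-labelling* of the spider is a choice of symbols $\omega_{i,l}\in\mathcal A$ with $\omega_{i,0}=b_i$. It is *consistent* if
$$(\omega_{i,l},\omega_{i,l+1})\in V(g_{i,l},g_{i,l+1})\quad\text{for all } i \text{ and all } l<\Lambda,$$
and
$$(\omega_{1,\Lambda},\dots,\omega_{t,\Lambda})\in V(g_{1,\Lambda},\dots,g_{t,\Lambda}).$$

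**Claim.** *The pattern $\mathbf b$ occurs at $\mathbf u$ if and only if every spider for $\mathbf u$ has a consistent $\mathbf b$-labelling.*

If $x\in P$ witnesses the occurrence, then $\hat x$ labels every spider consistently.

For the converse, Proposition 5 and the choice of $\mathcal F$ give a spider whose $i$-th walk visits only $u_i$-safe vertices, for every $i$. Take a consistent $\mathbf b$-labelling of it, and let $x\in P$ realise the labels at the endpoints. Fix $i$. For $l<\Lambda$, let $y^l\in P$ realise the labels on the edge $(g_{i,l},g_{i,l+1})$, and put $y^\Lambda=x$. The encodings of $y^l$ and $y^{l+1}$ agree at the safe vertex $g_{i,l+1}$. So $y^l$ and $y^{l+1}$ have the same bit at $u_i$. Therefore $x_{u_i}=y^0_{u_i}=b_i$, which proves the claim.

The degree and the alphabet are bounded, and $\Lambda=O(\log m)$. So there are only $m^{O(1)}$ spiders and labellings. The claim therefore gives a polynomial-size AND–OR–AND circuit for each of the $(2m)^t$ statements "$\mathbf b$ occurs at $\mathbf u$".

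**Decoding.** Some tuple $\mathbf v\in[m]^{t-1}$ distinguishes all members of $P$. To see this, add coordinates one at a time, each splitting a class of members not yet distinguished, and pad arbitrarily.

A tuple $\mathbf v$ distinguishes all members exactly when there are no $u\in[m]$ and $\mathbf b\in\{0,1\}^{t-1}$ such that both $(\mathbf b,0)$ and $(\mathbf b,1)$ occur at $(\mathbf v,u)$. The circuit selects the first such $\mathbf v$.

For each $\mathbf b\in\{0,1\}^{t-1}$ it outputs the string whose $u$-th bit says whether $(\mathbf b,1)$ occurs at $(\mathbf v,u)$. This string is flagged valid if $(\mathbf b,0)$ or $(\mathbf b,1)$ occurs at $(\mathbf v,1)$. The valid strings are exactly the members of $P$, each appearing once. The size is polynomial and the depth is constant. $\square$

## 5. Order types: proof of Theorem 3

### 5.1 Simultaneous look-ups

**Lemma 10.** *Let $K\le R$. Suppose we are given a table of bits $(T_a)_{a\in[R]^3}$ and addresses $a_1,\dots,a_K$, each as three one-hot vectors. Then $T_{a_1},\dots,T_{a_K}$ can be computed in constant depth with $O(R^3+K^2R^2)$ gates.*

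*Proof.* Take a prime $p$ with $3R\le p\le6R$. For $z\in\{0,\dots,2K\}$ define
$$H_z(\xi_0,\xi_1,\xi_2)=\xi_0+\xi_1z+\xi_2z^2\bmod p .$$
Two distinct addresses collide for at most two values of $z$. So every address $a$ has an *isolating* $z$, meaning that $H_z(a)\ne H_z(a_l)$ whenever $a_l\ne a$.

Compute every $H_z(a_l)$ in one-hot form. Each value needs two binary operations on ranges of size at most $p$, and so costs $O(p^2)$ gates. The total is $O(K^2R^2)$. Then compute
$$M_{z,v}=\bigvee_l\,[H_z(a_l)=v],\qquad T'_a=T_a\wedge\bigwedge_zM_{z,H_z(a)},\qquad Y_{z,v}=\bigvee_{a:\,H_z(a)=v}T'_a .$$
Each of these is a single gate, so together they cost $R^3+O(KR)$ gates. By isolation, $T'_a=T_a$ if $a$ is requested, and $T'_a=0$ otherwise. Finally,
$$T_{a_l}=\bigwedge_z\bigvee_v\big([H_z(a_l)=v]\wedge Y_{z,v}\big).$$
Indeed, if $T_{a_l}=1$ then every conjunct is true. If $T_{a_l}=0$, the conjunct for an isolating $z$ is false. This last step costs $O(K^2R)$ gates. $\square$

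### 5.2 Encoding the positions

We may assume that $t\ge2$ and $n\ge2$. We may also assume that $P=P_1\cup\dots\cup P_h$ is nonempty, since one gate detects the empty case.

Put $\varepsilon=1/t^2$ and fix a finite field $\mathbb F$ with $|\mathbb F|>2^{2/\varepsilon}$. For every $m$ there is a linear code $C\subseteq\mathbb F^m$ of dimension $\lfloor\varepsilon m/2\rfloor$ whose nonzero words have fewer than $\varepsilon m$ zeros. This is the Gilbert–Varshamov argument: a random generator matrix fails with probability at most $|\mathbb F|^{\varepsilon m/2}\,2^m\,|\mathbb F|^{-\varepsilon m}<1$.

Write the symbols of $\mathbb F$ in binary. Theorem 4 then gives $O(m)$ tests for nonempty sets of at most $t$ words in $\mathbb F^m$, with a constant-depth decoder of size $O(m^\kappa)$. The exponent $\kappa$ depends only on $t$. Now fix an integer
$$D\ge\max(7,\kappa+1),\qquad D\equiv1\pmod3 .$$
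Let $m$ be least with $\lfloor\varepsilon m/2\rfloor^D\ge\log_2n$, and put $N=m^D$. Then $N=O(\log n)$.

Call the elements of $[m]^D$ *points*. A *line in direction $i$* is obtained by fixing all coordinates except the $i$-th. For $\pi\in[m]^i$ with $0\le i\le D$, the *box* $B_\pi$ of *level* $i$ is the set of points with prefix $\pi$.

The tensor code $C^{\otimes D}$ consists of the arrays in $\mathbb F^{[m]^D}$ whose restriction to every line lies in $C$. It has dimension $(\dim C)^D$, so it has at least $n$ words. Order $\mathbb F$ arbitrarily, order the points lexicographically, and then order the arrays lexicographically. Identify the positions $0,\dots,n-1$ with the first $n$ codewords, in order. From now on, $P$ is a set of at most $t$ arrays. Two of them are compared by their symbols at the first point where they differ.

A point $u$ in a set of points $B$ is *faithful for $B$* if any two members of $P$ that agree at $u$ agree on all of $B$. Put $\nu(u)=|\{x_u:x\in P\}|$.

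**Lemma 11.**

1. *On every line, more than half of the points are faithful for that line.*
2. *Every box has a faithful point. Its faithful points are exactly the points that maximise $\nu$ on it.*

*Proof.* Two members of $P$ that differ on a line agree at fewer than $\varepsilon m$ of its points. Since $\binom t2\varepsilon<\frac12$, part 1 follows.

Suppose that $x,y\in P$ differ at a point of $B_\pi$, where $|\pi|<D$. The line through that point in direction $|\pi|+1$ meets each child box $B_{\pi j}$ once. So $x$ and $y$ agree on fewer than $\varepsilon m$ children. Hence some child distinguishes all the pairs that $B_\pi$ distinguishes. Descending to level $D$ gives a faithful point.

Finally, for $u\in B_\pi$, the number $\nu(u)$ is at most the number of distinct restrictions of members of $P$ to $B_\pi$. Equality holds exactly when $u$ is faithful. $\square$

### 5.3 The first layers

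The circuit reads its input only through the following OR gates.

- *Point tests.* For each point $u$, symbol $\sigma$ and $j\in[h]$, one gate says whether some $x\in P_j$ has $x_u=\sigma$.
- *Line tests.* For each line, we apply the $O(m)$ tests of Theorem 4 to the restrictions of the members of $P$ to that line. Each outcome is an OR of a fixed set of indicator bits.

There are $Dm^{D-1}$ lines, so these are $O(N)$ gates in all.

The point tests give each $\nu(u)$, and its comparisons with $1,\dots,t$, using $O(1)$ gates per point. Let $F_i(u)$ say that $u$ is the first faithful point of the level-$i$ box $B$ containing it. By Lemma 11,
$$F_i(u)=\bigvee_{s=1}^t\Big([\nu(u)=s]\wedge\bigwedge_{v\in B,\ v<u}[\nu(v)<s]\wedge\bigwedge_{v\in B,\ v>u}[\nu(v)\le s]\Big).$$
Because fan-in is unbounded, all the $F_i(u)$ together cost $O(N)$ gates.

We represent a point by $D$ one-hot vectors. From $F_0$ we obtain the first faithful point $a$ of the whole cube. The members of $P$ have distinct symbols at $a$. Call $x_a$ the *name* of $x$. The bit
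$$\bigvee_u\big(F_0(u)\wedge[\exists x\in P_j:\ x_u=\sigma]\big)$$
says whether $P_j$ has a member named $\sigma$. All these bits cost $O(N)$ gates. It remains to order the names.

### 5.4 Reading $m$ points

**Lemma 12.** *Given $m$ points on wires, we can compute the partial map $x_a\mapsto x_u$ $(x\in P)$ for every given point $u$, using $O(N)$ further gates and constant depth.*

*Proof.* We describe the procedure for one point $u$, and run the $m$ instances in parallel. In $D$ rounds we choose $b_1,\dots,b_D\in[m]$. Write
$$u^i=(b_1,\dots,b_i,u_{i+1},\dots,u_D),\qquad a^i=(b_1,\dots,b_i,a_{i+1},\dots,a_D).$$
Thus $u^0=u$, $a^0=a$ and $u^D=a^D$.

In round $i$, consider the two lines in direction $i$ through $u^{i-1}$ and $a^{i-1}$. Fetch their test outcomes and decode the restrictions of $P$ to them. A point is faithful for its line exactly when the decoded words have pairwise distinct symbols there. Choose the least $b_i$ for which both $u^i$ and $a^i$ are faithful for their lines. It exists by Lemma 11(1). From the decoded words, read off the relations
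$$\alpha_i=\{(x_{a^{i-1}},x_{a^i}):x\in P\},\qquad \beta_i=\{(x_{u^i},x_{u^{i-1}}):x\in P\}.$$

Each $\beta_i$ is a partial function, because $u^i$ is faithful for its line. By induction, every $a^i$ distinguishes all members of $P$: two members that agree at $a^i$ also agree at $a^{i-1}$, by faithfulness. Hence each $\alpha_i$ is a partial function too. Applying $\alpha_1,\dots,\alpha_D,\beta_D,\dots,\beta_1$ in this order sends $x_a$ to $x_u$. This composition is a function of $O(1)$ bits.

We now count the gates in one round, over all $m$ instances. The round requests $K=2m$ of the $m^{D-1}$ lines in direction $i$. Put $R=m^{(D-1)/3}$, so that $R\ge m^2\ge K$.

- Converting the line addresses into triples of one-hot vectors of length $R$ costs $O(mR)$ gates.
- We apply Lemma 10 once for each of the $O(m)$ tests belonging to a line. Each application costs $O(R^3+m^2R^2)=O(m^{D-1})$ gates, for a total of $O(N)$.
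- The $2m$ decoders cost $O(m^{\kappa+1})=O(N)$ gates.
- Choosing the values $b_i$ and reading off the relations costs $O(m^2)$ gates.

Each round has constant depth, and there are $D=O(1)$ rounds. $\square$

### 5.5 Comparing two positions

We run the following procedure for every pair of distinct symbols $\sigma,\tau\in\mathbb F$. Its result is ignored unless both are names. So suppose that they name $x$ and $y$.

We find the first point where $x$ and $y$ differ, one coordinate at a time. Suppose that its prefix $\pi$ of length $i<D$ is known. With one AND gate per point, compute
$$F'(u)=F_{i+1}(u)\wedge[u\text{ has prefix }\pi].$$
For $j\in[m]$, let $v(j)$ be the first faithful point of $B_{\pi j}$. The bit "the $l$-th coordinate of $v(j)$ is $b$" is the OR of $F'(u)$ over all $u$ with $u_{i+1}=j$ and $u_l=b$. So $Dm^2$ further gates give all the points $v(j)$.

Apply Lemma 12 to these $m$ points. By faithfulness, $x$ and $y$ differ on $B_{\pi j}$ if and only if they differ at $v(j)$. The least such $j$ is the next coordinate.

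After $D$ steps we have the first point of difference. Boxes of level $D$ are single points, so the last application of Lemma 12 also gives the two symbols there. These symbols decide whether $x<y$.

In total we use Lemma 12 at most $|\mathbb F|^2D=O(1)$ times. The order type is a function of the $O(1)$ comparison bits and the $O(1)$ membership bits of Section 5.3. The whole circuit has $O(N)=O(\log n)$ gates and constant depth. This proves Theorem 3. $\square$

## 6. Proof of Theorem 1

Take $k$ from Fact A and let $n>2k$. We compute $O(1)$ bits that determine the $\simeq_k$-class of the input.

**Prefix and suffix.** These are read directly from input gates.

**Counts.** We use the standard threshold construction [F]. For each $b\in[k]$ there are $O(\log n)$ colourings of the positions with $b$ colours such that every $b$-element set receives all the colours in at least one of them. Random colourings work, by a union bound over at most $n^b$ sets. Then $|P_{a,i}|\ge b$ if and only if, in some colouring, $P_{a,i}$ meets every colour class. This gives all the values $\min(k,|P_{a,i}|)$ with $O(\log n)$ gates in constant depth.

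**Special positions.** For each of the constantly many sets $\mathcal R\subseteq\Sigma\times\mathbb Z_k$, consider the sets
$$P_{a,i}\ \ \big((a,i)\in\mathcal R\big),\qquad\{0\},\qquad\{n-2k-1\},$$
together with their translates by $1,\dots,k-1$. These are $h=O(1)$ subsets of $\{0,\dots,n-1\}$, and each of their indicator bits is an input gate. Apply Theorem 3 to them with $t=kh$. Use the counts to select the output for
$$\mathcal R=\{(a,i):|P_{a,i}|<k\}.$$
For this $\mathcal R$, the promise of Theorem 3 holds, and the union $Z$ of the untranslated sets is the set of special positions.

**These data suffice.** Suppose that two words of length $n$ give the same data. Conditions 1 and 2 in the definition of $\simeq_k$ hold directly. Equality of the order types gives an order-preserving bijection between their special positions. It preserves the letters at rare positions, the residues modulo $k$, and membership in each translate $Z+j$ with $j<k$.

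For consecutive special positions $p<p'$, the number $\min(k,p'-p)$ is the least $j\in\{1,\dots,k-1\}$ with $p'\in Z+j$, or $k$ if there is no such $j$. So the bijection preserves these truncated distances. By addition, it preserves them for all pairs of special positions. Condition 3 follows.

By Fact A, membership in $L$ is therefore a function of the $O(1)$ computed bits. The circuit has size $O(\log n)$ and constant depth. $\square$

## 7. Proof of Theorem 2

Let $\eta$ be the syntactic morphism of $L$, and choose $s$ with $\eta(\Sigma^s)=\eta(\Sigma^{2s})$. Fix a residue $r$ and put
$$K=\{w\in L:|w|\equiv r\pmod s\}.$$
Then $c_K(n)=c_L(n)$ for $n\equiv r$, and $c_K(n)=1$ otherwise.

The syntactic morphism $\mu$ of $K$ factors through $w\mapsto(\eta(w),|w|\bmod s)$. So its stable semigroup is $S=\mu(\Sigma^{js})$ for every $j\ge1$. Let $g(j)$ be the least size of a circuit on $\Sigma^{js}$ that has, for each $x\in S$, a non-input gate computing $[\mu(w)=x]$.

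**Step 1. There is a constant $B$ such that $g(j)\le B\,c_K(n)$ whenever $n\equiv r$ and $n\ge js+B$.**

For each pair of distinct elements of $S$, fix a context $(u,v)$ that distinguishes them with respect to $K$. Necessarily $|uv|\equiv r\pmod s$. For $w\in\Sigma^{js}$, the finitely many bits $[uwv\in K]$ determine $\mu(w)$.

Write $w=w'w''$ with $|w'|=s$. For each context and each possible value of $w'$, choose a word $\tilde w$ with $\mu(\tilde w)=\mu(w')$ and $|u\tilde ww''v|=n$. This is possible if $B\ge|uv|$, because the required length of $\tilde w$ is then a positive multiple of $s$. Hardwire $u$, $\tilde w$ and $v$ into a copy of an optimal circuit for length $n$. Then select among these constantly many copies according to the actual value of $w'$. This proves Step 1.

**Step 2. If $c_K$ is not $o(n)$, then $g(j)\ge\varepsilon j$ for some $\varepsilon>0$ and all $j$.**

Cut an input of length $n$ into pieces of length $js$ and a shorter remainder. Evaluate $\mu$ on each piece and multiply the results, using $O(1)$ gates per multiplication. Process the remainder letter by letter. This gives
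$$c_K(n)\le A\,\frac nj\,g(j)+O(j),$$
where $A$ does not depend on $j$. Hence $0<\limsup_n c_K(n)/n\le A\,g(j)/j$ for every $j$.

**Step 3. If $c_K$ is unbounded, then $g(j)\ge\varepsilon\log j$ for some $\varepsilon>0$ and all large $j$.**

We use the idea of [GM1] of exchanging letters at identically wired positions. Represent each element of $S$ by a fixed word of length $s$. An optimal circuit for $g(j)$ then multiplies $j$ elements of $S$, one in each *slot*.

Choose $\lfloor(j-1)/3\rfloor$ windows of two consecutive slots each, with at least one other slot before, between and after them. Call two windows *twins* if their corresponding input gates feed exactly the same gates. There are $2^{O(g(j))}$ twin classes. It therefore suffices to show that no three windows are twins.

Suppose that three windows are twins. AND and OR ignore the order and the multiplicity of their arguments. So, with all other slots fixed, the product depends only on two sets: the set of elements in the first slots of the three windows, and the set of elements in their second slots.

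Let $a,b\in S$, and let $e,f\in S$ be idempotents. In the first three rows below, fill all other slots with $e$. In the last row, fill them with $e$ to the left of the second window and with $f$ to its right.

| Contents of the windows | Contents with the same two sets | Resulting identity |
|---|---|---|
| $(a,b),(e,e),(e,e)$ | $(a,e),(e,b),(e,e)$ | $eabe=eaebe$ |
| $(a,e),(b,e),(e,e)$ | $(b,e),(a,e),(e,e)$ | $eaebe=ebeae$ |
| $(a,e),(e,e),(e,e)$ | $(a,e),(a,e),(e,e)$ | $eae=eaeae$ |
| $(e,e),(a,f),(f,f)$ | $(a,e),(e,f),(f,f)$ | $eaf=eaef$ |

The first three identities say that $\theta(a)=eae$ is a morphism onto a commutative idempotent semigroup. The fourth says that $eaf=\theta(a)f$. Both identities of Fact B follow. Thus $c_K=O(1)$, a contradiction.

**Conclusion.** For large $n\equiv r$, apply Step 1 with $j=\lfloor(n-B)/s\rfloor$. There are three cases.

- If $c_K$ is bounded, the complexity on this residue class is $\Theta(1)$, and the depth is bounded by the size.
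- If $c_K$ is unbounded and is $o(n)$, then Step 3 and Theorem 1, applied to $K$, give $\Theta(\log n)$ in constant depth.
- If $c_K$ is not $o(n)$, then Step 2 gives a linear lower bound. Simulating a finite automaton gives the matching upper bound. $\square$
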